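\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\hc}[1]{\mathbf{#1}}
\newcommand{\CSP}{\hc{CSP}}
\newcommand{\RAD}{\hc{RAD}}
\newcommand{\AP}{\hc{AP}}
\newcommand{\TT}{\hc{T}}
\newcommand{\yes}{\mathsf{t}}
\newcommand{\no}{\mathsf{f}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\up}{{\uparrow}}
\newcommand{\cond}[1]{\mathrel{\triangleleft}#1\mathrel{\triangleright}}
\newcommand{\seq}{\mathbin{;}}
\newcommand{\ext}{\mathbin{\Box}}
\newcommand{\ptoac}{\mathit{p2ac}}
\newcommand{\actop}{\mathit{ac2p}}
\newcommand{\Chaos}{\mathit{Chaos}}
\newcommand{\ChaosCSP}{\mathit{ChaosCSP}}
\newcommand{\Skip}{\mathit{Skip}}
\newcommand{\wait}{\mathit{wait}}
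\newcommand{\tr}{\mathit{tr}}

\title{Angelic Processes as Up-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Angelic choice is the form of nondeterminism that steers a computation away from failure. Ribeiro added it to CSP in the Unifying Theories of Programming by means of two theories, reactive angelic designs and angelic processes. His main result is that the extension is conservative: the theories are linked to CSP by Galois connections, which restrict to isomorphisms on the non-angelic and the non-divergent processes, and which relate the operators.

We give a short, self-contained proof of this result. We first show that the three theories are the lattices of up-sets of three nested posets. We then show that every linking function is either restriction to a subposet or upward closure. Both Galois connections thus become one elementary fact, and the two non-divergent theories turn out to be the same family of sets.
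\end{abstract}

\section{Introduction}

In this section we describe the result to be proved and the idea of the proof.

\subsection{Motivation}

In the refinement calculus, demonic and angelic choice are the meet and join of a lattice, and the angel avoids abortion whenever it can~\cite{BvW}. Ribeiro's thesis~\cite{Rib} obtains such an operator for CSP, within the Unifying Theories of Programming (UTP)~\cite{HH}. Accounts written with Cavalcanti appear in~\cite{RC15,RC19}. The hypothesis of the thesis is that both choices can be accommodated in a model of state-rich processes without disturbing the semantics of CSP, in particular that of non-divergent processes.

The proof in~\cite{Rib} is calculational. Each theory is defined by a composition of healthiness conditions, and its properties are derived from lemmas on how the individual conditions interact with each other, with the linking functions and with the operators. These lemmas fill several appendices.

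\subsection{Objectives}

Our aim is to prove the same theorem, for the same definitions, without those lemmas. We evaluate each composite healthiness condition once, and argue about sets from then on. The statement, including the correspondence of the operators, is Theorem~\ref{thm:main}. From the literature we use only definitions.

\subsection{Overview of Semantic Models}

A healthy process is determined by what it does when it is started with an empty trace. An observation of such a run consists of the initial state, a stability flag, and a set $X$ of states offered to the angel. The three theories differ in which sets $X$ they can observe.
\begin{center}
\begin{tabular}{lll}
\toprule
Theory & Condition & Observable sets $X$\\
\midrule
CSP processes & $\CSP$ & singletons\\
Reactive angelic designs & $\RAD$ & non-empty sets\\
Angelic processes & $\AP$ & non-empty sets, and $\emptyset$ when unstable\\
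\bottomrule
\end{tabular}
\end{center}
In each case the processes are exactly the upward-closed sets of observations. To move up the table we forget observations, and to move down we close upwards.

\subsection{Outline}

Section~\ref{sec:defs} recalls earlier work and the definitions, and states the theorem. Section~\ref{sec:rep} gives the representation by up-sets. Section~\ref{sec:links} treats the linking functions, and Section~\ref{sec:ops} the operators. We conclude in Section~\ref{sec:concl}. The two proofs that need a case analysis are in the appendix.

\section{Angelic Nondeterminism}\label{sec:defs}

We begin with the work on which we draw. We then give the definitions of~\cite{Rib}, writing substitution as function application.

\subsection{Multirelations and Processes}

Upward-closed multirelations as a model of both choices are due to Rewitzky~\cite{Rew}. Cavalcanti, Woodcock and Dunne~\cite{CWD} encoded them in the UTP, and Ribeiro and Cavalcanti~\cite{RC14} extended them to record possible non-termination. Morris~\cite{Mor} obtains both choices by completing a poset, an approach that Tyrrell et al.~\cite{TMBH} apply to a CSP-like algebra with a different refinement order. The embedding of relations into multirelations by singletons is studied by Furusawa, Guttmann and Struth~\cite{FGS}.

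That a CSP process is determined by its behaviour once started goes back to the theory of reactive designs~\cite{HH,CW}. Foster et al.~\cite{Fos} make systematic use of this, and of removing the trace history. The adjunction between restriction and upward closure is standard order theory (see~\cite{DP} for background). What we add is the identification of three posets for which this adjunction is exactly Ribeiro's construction.

\subsection{Alphabet}

The set $S$ of \emph{states} consists of records with a trace $\tr$, a Boolean $\wait$, a refusal set $\mathit{ref}$, and any further components. The Booleans are ordered by $\no<\yes$. We write $o$ for $ok$, $b$ for $ok'$ and $X$ for $ac'$.

A \emph{relation} is a predicate $P(o,s,b,z)$ with $s,z\in S$. An \emph{angelic predicate} is a predicate $P(o,s,b,X)$ with $X\subseteq S$. Refinement $P\sqsubseteq Q$ means that $Q$ implies $P$ everywhere. A \emph{design} is $(\alpha\vdash\beta)=(o\land\alpha\Rightarrow b\land\beta)$, where $\alpha$ and $\beta$ do not depend on $b$. The conditional $P\cond{c}Q$ is $P$ if $c$ holds and $Q$ otherwise. Finally, $P^c_\no$ is $P$ with $b$ set to $c$ and $s.\wait$ set to $\no$.

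Let $s^0$ be $s$ with its trace emptied, and let $s\cdot y$ be $y$ with $s.\tr$ put in front of its trace. We define
\[
X/s=\{y\mid s\cdot y\in X\},\qquad X_s=\{z\in X\mid s.\tr\le z.\tr\}.
\]
So $X/s\ne\emptyset$ says that some state in $X$ extends the trace of $s$. The set $\{z\}/s$ has at most one element, and $X/s$ is the union of these sets over $z\in X$. We also have
\begin{equation}\label{eq:shift}
s\cdot s^0=s,\quad (s\cdot u)^0=u^0,\quad X/s^0=X,\quad X_s/s=X/s,\quad X/(s\cdot u)=(X/s)/u.
\end{equation}

\subsection{Healthiness Conditions}

Every right-hand side below is evaluated at $(o,s,b,X)$ or $(o,s,b,z)$. The conditions $\hc{H1}$ and $\hc{H2}$ apply to both kinds of predicate; $\hc{H2}$ is also known as $\hc{CSP2}$ and $\hc{CSPA2}$.

\begin{definition}[CSP processes]
\begin{align*}
\hc{H1}(P)&=\lnot o\lor P\\
\hc{H2}(P)&=\exists c\le b\bullet P[c/b]\\
\hc{CSP1}(P)&=P\lor(\lnot o\land s.\tr\le z.\tr)\\
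\hc{R}(P)&=\big((\lnot o\land s.\tr\le z.\tr)\lor(b\land z=s)\big)
   \cond{s.\wait}\big(\exists y\bullet z=s\cdot y\land P(o,s^0,b,y)\big)\\
\CSP&=\hc{R}\circ\hc{CSP1}\circ\hc{H2}
\end{align*}
\end{definition}
\noindent Here $\hc{R}$ is $\hc{R3}\circ\hc{R1}\circ\hc{R2}$ written out. The CSP processes are the common fixed points of $\hc{R}$, $\hc{CSP1}$ and $\hc{H2}$. We shall see that they are the fixed points of $\CSP$.

\begin{definition}[Angelic theories]
\begin{align*}
\hc{PBMH}(P)&=\exists Y\subseteq X\bullet P(o,s,b,Y)\\
\hc{A0}(P)&=P\land\big(o\land\lnot P(o,s,\no,X)\land b\Rightarrow X\ne\emptyset\big)\\
\hc{A2}(P)&=\hc{PBMH}\big(P(o,s,b,\{z\mid\{z\}=X\})\big)\\
\hc{RA1}(P)&=P(o,s,b,X_s)\land X/s\ne\emptyset\\
\hc{RA2}(P)&=P(o,s^0,b,X/s)\\
\hc{RA3}(P)&=\big((\lnot o\land X/s\ne\emptyset)\lor(b\land s\in X)\big)\cond{s.\wait}P\\
\hc{RA3_{AP}}(P)&=\big(\lnot o\lor(b\land s\in X)\big)\cond{s.\wait}P\\
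\hc{CSPA1}(P)&=P\lor(\lnot o\land X/s\ne\emptyset)
\end{align*}
With $\hc{A}=\hc{A0}\circ\hc{PBMH}$ and $\hc{RA}=\hc{RA1}\circ\hc{RA2}\circ\hc{RA3}$, the \emph{reactive angelic designs} and the \emph{angelic processes} are the fixed points of, respectively,
\[
\RAD=\hc{RA}\circ\hc{CSPA1}\circ\hc{H2}\circ\hc{PBMH},\qquad
\AP=\hc{RA3_{AP}}\circ\hc{RA2}\circ\hc{A}\circ\hc{H1}\circ\hc{H2}.
\]
\end{definition}

\begin{definition}[Links with CSP]
\[
\ptoac(P)=\exists z\in X\bullet P(o,s,b,z),\qquad
\actop(P)=\hc{PBMH}(P)(o,s,b,\{z\}).
\]
\end{definition}

\subsection{Operators}

From now on $\TT$ ranges over $\CSP$, $\RAD$ and $\AP$. In~\cite{Rib}, operators are given in the form $\hc{R}(D)$, $\hc{RA}\circ\hc{A}(D)$ or $\AP(D)$ for a design $D$. In each case this is $\TT(D)$. Indeed, $\hc{PBMH}(D)$ is again a design; designs are fixed by $\hc{H2}$, $\hc{CSP1}$ and $\hc{CSPA1}$; and $\hc{A0}$ changes only values at $X=\emptyset$, which $\hc{RA}$ discards.

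\begin{definition}[Choice and sequential composition]
Demonic choice $\sqcap$ is disjunction, and angelic choice $\sqcup$ is conjunction. For relations and angelic predicates, respectively,
\[
P\seq Q=\exists c,u\bullet P(o,s,c,u)\land Q(c,u,b,z),\qquad
P\seq Q=\exists c\bullet P\big(o,s,c,\{u\mid Q(c,u,b,X)\}\big).
\]
\end{definition}

\begin{definition}[Basic processes]
Let $\Chaos_\TT=\TT(\no\vdash\yes)$ and $\ChaosCSP_\AP=\AP(\lnot\hc{RA1}(\yes)\vdash\yes)$. For a condition $\varphi(s,z)$, the process $B_\varphi$ is $\CSP(\yes\vdash\varphi)$ in CSP, and $\TT(\yes\vdash\exists z\in X\bullet\varphi)$ in the angelic theories. The instances of interest are
\begin{align*}
\mathit{Choice}&:\ \yes\\
\mathit{Stop}&:\ z.\tr=s.\tr\land z.\wait\\
\Skip&:\ z.\tr=s.\tr\land\lnot z.\wait\\
a\to\Skip&:\ (z.\tr=s.\tr\land a\notin z.\mathit{ref})\cond{z.\wait}(z.\tr=s.\tr{}^\frown\langle a\rangle).
\end{align*}
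Prefixing is $a\to P=(a\to\Skip)\seq P$. A process $P$ is \emph{non-divergent} if $P\sqcup\mathit{Choice}=P$.
\end{definition}

\begin{definition}[External choice]
In $\CSP$ and $\RAD$, $P\ext Q=\TT(\lnot P^\no_\no\land\lnot Q^\no_\no\vdash\beta)$. In $\CSP$, the postcondition $\beta$ is
\[
(P^\yes_\no\land Q^\yes_\no)\cond{z.\tr=s.\tr\land z.\wait}(P^\yes_\no\lor Q^\yes_\no).
\]
In $\RAD$, it says that this conditional holds for some $z\in X$, with $P$ and $Q$ evaluated at $\{z\}$.
\end{definition}

\subsection{Conservative Extension}

The following theorem collects the results of Chapters~5 and~6 of~\cite{Rib} that establish the hypothesis of the thesis. The pair $(e,p)$ stands for either $(\ptoac,\actop)$, which links $\CSP$ with $\RAD$, or $(\hc{H1},\hc{RA1})$, which links $\RAD$ with $\AP$. Except in~(a), $P$ and $Q$ are processes of the appropriate theories.

\begin{theorem}[Ribeiro]\label{thm:main}\leavevmode
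\begin{enumerate}
\item[(a)] Each $\TT$ is monotonic and idempotent, and $\TT(P)=\TT(\lnot P^\no_\no\vdash P^\yes_\no)$ for every predicate $P$. The processes of $\TT$ form a complete lattice with meet $\sqcap$, join $\sqcup$ and bottom $\Chaos_\TT$.
\item[(b)] Each pair $(e,p)$ is a Galois connection between its two theories: $P\sqsubseteq e(Q)$ if, and only if, $p(P)\sqsubseteq Q$. Moreover, $p\circ e(Q)=Q$ and $e\circ p(P)\sqsupseteq P$.
\item[(c)] The links $\ptoac$ and $\actop$ are inverse order isomorphisms between the CSP processes and the $\hc{A2}$-healthy reactive angelic designs.
\item[(d)] The links $\hc{H1}$ and $\hc{RA1}$ are inverse order isomorphisms between the non-divergent processes of $\RAD$ and those of $\AP$. The map $\hc{H1}\circ\ptoac$ is an order isomorphism from the non-divergent CSP processes onto the non-divergent $\hc{A2}$-healthy angelic processes.
\item[(e)] Each theory is closed under its operators, and its non-divergent processes are closed under $\sqcap$, $\sqcup$ and sequential composition. All four links preserve $\sqcap$ and every $B_\varphi$. In addition:
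\begin{itemize}
\item $\ptoac$ preserves $\Chaos$, sequential composition and $\ext$;
\item $\actop$ and $\hc{RA1}$ preserve $\Chaos$ and $\sqcup$;
\item $\hc{H1}$ preserves $\sqcup$, and preserves $P\seq Q$ when $P$ is non-divergent;
\item $\hc{H1}(\Chaos_\RAD)=\ChaosCSP_\AP$ and $\hc{RA1}(\ChaosCSP_\AP)=\Chaos_\RAD$.
\end{itemize}
\item[(f)] For each binary operator $\odot$ common to two linked theories,
\[
p\big(e(P)\odot e(Q)\big)=P\odot Q\qquad\text{and}\qquad e\big(p(P)\odot p(Q)\big)\sqsupseteq P\odot Q,
\]
with one exception: $\hc{RA1}(\hc{H1}(P)\seq\hc{H1}(Q))\sqsubseteq P\seq Q$, where equality holds if $P$ is non-divergent. If $e=\ptoac$, $\odot$ is not $\sqcup$, and $P$ and $Q$ are $\hc{A2}$-healthy, then the second law is an equality and $P\odot Q$ is $\hc{A2}$-healthy.
\item[(g)] Angelic choice avoids divergence: $\Chaos_\TT\sqcup Q=Q$, and $P\sqcup Q$ is non-divergent whenever $Q$ is. In $\AP$, moreover, $a\to\Chaos_\AP=\Chaos_\AP$, so that $(a\to\Chaos_\AP)\sqcup Q=Q$.
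\end{enumerate}
\end{theorem}

\section{Processes as Up-sets}\label{sec:rep}

In this section we introduce the three posets, prove part~(a), and locate the basic processes.

\subsection{Observations}

Let $I$ be the set of states $i$ with $i.\tr=\langle\rangle$ and $\lnot i.\wait$. Let $\Omega$ be the set of triples $(i,b,X)$ with $i\in I$, $b$ Boolean and $X\subseteq S$, ordered by
\[
(i,b,X)\le(i',b',X')\iff i=i'\land b\le b'\land X\subseteq X'.
\]
We write $\up K$ for the upward closure of $K$ in $\Omega$.

\begin{definition}[Observations]
The subposets $W_\CSP\subseteq W_\RAD\subseteq W_\AP$ of $\Omega$ are given by
\[
W_\CSP:\ X\text{ is a singleton},\qquad W_\RAD:\ X\ne\emptyset,\qquad W_\AP:\ X\ne\emptyset\text{ or }b=\no.
\]
We also let $N=\{(i,\yes,X)\mid X\ne\emptyset\}$.
\end{definition}
\noindent An \emph{up-set} of $W_\TT$ is a set $K$ with $K=W_\TT\cap\up K$. Both $N$ and $W_\RAD$ are upward closed in the whole of $\Omega$.

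We identify $z$ with $\{z\}$, so that a relation is a predicate whose last argument ranges over singletons. For a predicate of either kind, we put
\[
|P|=\{(i,b,X)\in\Omega\mid P(\yes,i,b,X)\}.
\]
Conversely, an up-set determines a predicate as follows.

\begin{definition}\label{def:sem}
For an up-set $K$ of $W_\TT$,
\[
\sem{K}_\TT(o,s,b,X)=
\begin{cases}
\TT=\AP\ \lor\ X/s\ne\emptyset&\text{if }\lnot o,\\
b\land s\in X&\text{if }o\land s.\wait,\\
(s^0,\ b\land X/s\ne\emptyset,\ X/s)\in K&\text{if }o\land\lnot s.\wait.
\end{cases}
\]
\end{definition}
\noindent For $\TT=\RAD$ and $\TT=\AP$, three properties of $P=\sem{K}_\TT$ can be read off, using~\eqref{eq:shift} for the last.
\begin{itemize}
\item[(P1)] $P$ is monotonic in $b$ and in $X$.
\item[(P2)] At $X=\emptyset$, $P$ does not depend on $b$. In $\RAD$, $P$ implies $X/s\ne\emptyset$.
\item[(P3)] $P(o,s\cdot u,b,X)=P(o,u,b,X/s)$.
\end{itemize}

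\subsection{Healthiness Conditions}

The next theorem is the only place where we unfold $\CSP$, $\RAD$ and $\AP$ on an arbitrary predicate. Its proof is in Appendix~\ref{app:nf}.

\begin{theorem}[Normal form]\label{thm:nf}
For every predicate $P$, $\ \TT(P)=\sem{\,W_\TT\cap\up|P|\,}_\TT$.
\end{theorem}

\begin{corollary}\label{cor:rep}
The map $K\mapsto\sem{K}_\TT$ is a bijection from the up-sets of $W_\TT$ to the processes of $\TT$. It turns $\supseteq$, $\cup$ and $\cap$ into $\sqsubseteq$, $\sqcap$ and $\sqcup$.
\end{corollary}
\begin{proof}
For $P=\sem{K}_\TT$, Definition~\ref{def:sem} gives $K\subseteq|P|\subseteq\up K$. Hence $W_\TT\cap\up|P|=K$, so the map is injective and, by Theorem~\ref{thm:nf}, $\TT(P)=P$. By the same theorem, every fixed point of $\TT$ has this form. Each $\sem{K}_\CSP$ is visibly fixed by $\hc{R}$, $\hc{CSP1}$ and $\hc{H2}$ separately, so the fixed points of $\CSP$ are the CSP processes. The last claim holds because $K$ occurs in Definition~\ref{def:sem} only in one membership test.
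\end{proof}

We call $K$ the \emph{core} of $\sem{K}_\TT$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Monotonicity follows from Theorem~\ref{thm:nf}, and idempotence from the corollary. Up-sets are closed under all unions and intersections, so they form a complete lattice. The core of $\Chaos_\TT$ is the largest up-set, $W_\TT$. Finally, for $D=(\lnot P^\no_\no\vdash P^\yes_\no)$ we have $|D|=|\hc{H2}(P)|$, and so $\up|D|=\up|P|$.
\end{proof}

\subsection{Non-divergent Processes}

Theorem~\ref{thm:nf} gives the cores of the basic processes directly. Let $K_\varphi=\{(i,\yes,\{z\})\mid\varphi(i,z)\}$.
\begin{equation}\label{eq:cores}
\begin{array}{l|ccc}
&\CSP&\RAD&\AP\\\hline
B_\varphi&K_\varphi&\up K_\varphi&\up K_\varphi\\
\Chaos&W_\CSP&W_\RAD&W_\AP\\
\ChaosCSP&&&W_\RAD
\end{array}
\end{equation}
In particular, the core of $\mathit{Choice}$ is $W_\TT\cap N$. We conclude the following.

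\begin{lemma}\label{lem:nd}
A process $P$ is non-divergent if, and only if, its core is contained in $N$; equivalently, $P(\yes,s,\no,X)$ never holds.
\end{lemma}

\section{Relationship between the Theories}\label{sec:links}

We now compute the links on cores, and deduce parts~(b) to~(d). For either pair $(e,p)$, let $V\subseteq W$ be the posets of the two linked theories.

\subsection{Linking Functions}

\begin{theorem}\label{thm:links}
For up-sets $K$ of $V$ and $L$ of $W$,
\[
e\big(\sem{K}\big)=\sem{\up K}\qquad\text{and}\qquad p\big(\sem{L}\big)=\sem{L\cap V}.
\]
\end{theorem}
\noindent Since $W_\RAD$ is upward closed, $\up K\subseteq W$ for both pairs, and $\up K=K$ for the second.
\begin{proof}
We apply each link to Definition~\ref{def:sem}.

The link $\ptoac$ takes the disjunction over $z\in X$. The first two cases become those of $\RAD$. The third becomes $\exists y\in X/s\bullet(s^0,b,\{y\})\in K$, which says that $(s^0,b,X/s)\in\up K$.

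By (P1), $\actop$ evaluates at $X=\{z\}$. Then $X/s$ has at most one element, so only $L\cap W_\CSP$ is consulted.

The link $\hc{H1}$ makes the first case true and changes nothing else.

Finally, $\hc{RA1}$ replaces $X$ by $X_s$, which affects neither $X/s$ nor $s\in X$, and conjoins $X/s\ne\emptyset$. This turns the first case into that of $\RAD$, leaves the second unchanged, and restricts the third to $L\cap W_\RAD$.
\end{proof}

\subsection{Galois Connection and Isomorphism}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $P=\sem{L}$ and $Q=\sem{K}$. Then
\begin{align*}
P\sqsubseteq e(Q)&\iff\up K\subseteq L&&\{\text{Theorem~\ref{thm:links}}\}\\
&\iff K\subseteq L\cap V&&\{L\text{ is an up-set and }K\subseteq V\}\\
&\iff p(P)\sqsubseteq Q&&\{\text{Theorem~\ref{thm:links}}\}.
\end{align*}
The other two laws say that $V\cap\up K=K$ and $\up(L\cap V)\subseteq L$.
\end{proof}

For the first pair, these two laws need no reactive healthiness. Directly from the definitions, $\actop\circ\ptoac(Q)=Q$ for every relation $Q$, and $\ptoac\circ\actop(P)\sqsupseteq P$ for every $P$ that is monotonic in $X$.

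\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
The set $\{z\mid\{z\}=Y\}$ is $Y$ if $Y$ is a singleton, and is empty otherwise. Hence
\[
\hc{A2}(P)=P(o,s,b,\emptyset)\lor\exists z\in X\bullet P(o,s,b,\{z\}).
\]
On $\RAD$ the first disjunct is false by (P2), and so $\hc{A2}=\ptoac\circ\actop$ by (P1). By~(b), the fixed points of this map form the image of $\ptoac$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
By Lemma~\ref{lem:nd}, the cores of the non-divergent processes are the upward-closed subsets of $N$, both in $\RAD$ and in $\AP$. By Theorem~\ref{thm:links}, $\hc{H1}$ and $\hc{RA1}$ leave these cores unchanged. This is the first claim.

Next, $K\subseteq N$ if, and only if, $\up K\subseteq N$, so the isomorphism of~(c) matches the non-divergent processes. The formula above shows that $\hc{A2}$ commutes with $\hc{H1}$, so the isomorphism just obtained matches the $\hc{A2}$-healthy ones. Composing the two gives the second claim.
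\end{proof}

\section{Operators}\label{sec:ops}

Sections~\ref{sec:choice} to~\ref{sec:ext} prove part~(e). The remaining two parts follow in Sections~\ref{sec:linking} and~\ref{sec:prefix}.

\subsection{Choices and Basic Processes}\label{sec:choice}

Restriction preserves unions and intersections. Upward closure preserves unions, and $\hc{H1}$ is the identity on cores. Subsets of $N$ are closed under union and intersection. This proves the claims of~(e) about $\sqcap$ and $\sqcup$. Those about the basic processes follow from~\eqref{eq:cores} and Theorem~\ref{thm:links}, since $\up W_\CSP=W_\RAD$.

\subsection{Sequential Composition}

For angelic predicates, let $Y_c(b,X)=\{u\mid Q(c,u,b,X)\}$, so that
\begin{equation}\label{eq:seq}
(P\seq Q)(o,s,b,X)=P\big(o,s,\no,Y_\no(b,X)\big)\lor P\big(o,s,\yes,Y_\yes(b,X)\big).
\end{equation}
By (P1), composition of processes is monotonic in both operands. The following lemma is proved in Appendix~\ref{app:seq}.

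\begin{lemma}\label{lem:seq}
$\RAD$ and $\AP$ are closed under sequential composition.
\end{lemma}

Non-divergence is preserved as well. Let $P$ and $Q$ be non-divergent, and take $o=\yes$ and $b=\no$ in~\eqref{eq:seq}. The first disjunct is false by Lemma~\ref{lem:nd}. Also $Y_\yes(\no,X)=\emptyset$, so by (P2) the second equals $P(\yes,s,\no,\emptyset)$, which is false too.

\begin{lemma}\label{lem:seqlink}
For relations, $\ptoac(P\seq Q)=\ptoac(P)\seq\ptoac(Q)$. For reactive angelic designs,
\[
\hc{H1}(P)\seq\hc{H1}(Q)\sqsubseteq\hc{H1}(P\seq Q),
\]
with equality if $P$ is non-divergent.
\end{lemma}
\begin{proof}
Both sides of the first law unfold to $\exists c,u,z\bullet P(o,s,c,u)\land Q(c,u,b,z)\land z\in X$.

Both sides of the second are true when $\lnot o$. When $o$ holds, the right side is~\eqref{eq:seq}, and the left side is~\eqref{eq:seq} with $Y_\no(b,X)$ enlarged to $S$. The refinement follows by (P1). If $P$ is non-divergent, the disjunct in question is false on both sides.
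\end{proof}

For CSP processes we obtain $P\seq Q=\actop(\ptoac(P)\seq\ptoac(Q))$. So CSP and its non-divergent processes inherit closure from $\RAD$.

\subsection{External Choice}\label{sec:ext}

Closure holds by definition, since $P\ext Q$ is in the image of $\TT$.

\begin{lemma}\label{lem:ext}
External choice is monotonic, and $\ptoac(P\ext Q)=\ptoac(P)\ext\ptoac(Q)$.
\end{lemma}
\begin{proof}
Let $K$ and $L$ be the cores of $P$ and $Q$, and let $F$ be the set of triples with $b=\no$. Let $C(K,L)$ consist of the triples $(i,\yes,\{z\})$ that lie in $K\cap L$ if $z.\tr=\langle\rangle\land z.\wait$, and in $K\cup L$ otherwise. Put
\[
G(K,L)=\big((K\cup L)\cap F\big)\cup C(K,L).
\]
In both theories, the design $D$ that defines $P\ext Q$ satisfies $G(K,L)\subseteq|D|\subseteq\up G(K,L)$. So the core of $P\ext Q$ is $W_\TT\cap\up G(K,L)$, which is monotonic in $K$ and $L$.

Now let $P$ and $Q$ be CSP processes. By Theorem~\ref{thm:links}, we have to show that $\up G(\up K,\up L)=\up G(K,L)$. The set $C$ depends only on singletons, so $C(\up K,\up L)=C(K,L)$. Since $F$ is downward closed, $(\up K\cup\up L)\cap F$ and $(K\cup L)\cap F$ have the same upward closure.
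\end{proof}

This completes the proof of part~(e).

\subsection{Linking}\label{sec:linking}

\begin{proof}[Proof of Theorem~\ref{thm:main}(f)]
All the binary operators are monotonic. If $e$ preserves $\odot$, then~(b) gives
\[
p\big(e(P)\odot e(Q)\big)=p\circ e(P\odot Q)=P\odot Q,\qquad
e\big(p(P)\odot p(Q)\big)=e\circ p(P)\odot e\circ p(Q)\sqsupseteq P\odot Q.
\]
For $e=\ptoac$ and $\hc{A2}$-healthy operands, the last step is an equality by~(c). Then $P\odot Q$ lies in the image of $\ptoac$, and so is $\hc{A2}$-healthy.

Two cases remain. For $\sqcup$ it is $p$ that preserves the operator, so the two left-hand sides equal $p\circ e(P)\sqcup p\circ e(Q)$ and $e\circ p(P\sqcup Q)$, and~(b) applies again. For sequential composition and $e=\hc{H1}$, Lemma~\ref{lem:seqlink} replaces the first equality of the first displayed calculation by $\sqsubseteq$, and that of the second by $\sqsupseteq$. The former stays an equality when $P$ is non-divergent.
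\end{proof}

\subsection{Prefixing}\label{sec:prefix}

\begin{proof}[Proof of Theorem~\ref{thm:main}(g)]
The first two claims hold because $\sqcup$ intersects cores. For the third, let $u$ be a state with $u.\tr=\langle a\rangle$ and $\lnot u.\wait$. The core of $\Chaos_\AP$ is $W_\AP$, so $\Chaos_\AP(\yes,u,b,X)$ holds for all $b$ and $X$. That is, $u\in Y_\yes(b,X)$ for $Q=\Chaos_\AP$. By~\eqref{eq:cores}, $a\to\Skip$ then holds at $(\yes,i,\yes,Y_\yes(b,X))$ for every $i\in I$. By~\eqref{eq:seq}, the core of $a\to\Chaos_\AP$ is all of $W_\AP$.
\end{proof}

\section{Conclusions}\label{sec:concl}

\subsection{Contributions}

We have proved Theorem~\ref{thm:main} from one normal form and the adjunction between restriction and upward closure. No step constrains the components of a state other than $\tr$ and $\wait$, so the result covers state-rich processes.

The representation also shows how little separates the two angelic theories. The poset $W_\AP$ is $W_\RAD$ with one new least point $(i,\no,\emptyset)$ for each initial state $i$. A core that contains this point contains every observation from $i$, and this is how divergence comes to erase the history of events. Non-divergent cores contain no such point.

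The multirelational model of~\cite{Rib,RC14} is not needed for our proof, but its isomorphism with angelic designs comes from the same calculation. By~\eqref{eq:A} below, the fixed points of $\hc{A}\circ\hc{H1}\circ\hc{H2}$ are the predicates $\lnot o\lor B(s,b,X)$, where $B$ is monotonic in $X$, monotonic in $b$, and independent of $b$ at $X=\emptyset$. If we read $B(s,\yes,X)$ as $(s,X)\in B$, and $B(s,\no,X)$ as $(s,X\cup\{\bot\})\in B$, these three properties are the conditions $\hc{BMH0}$, $\hc{BMH1}$ and $\hc{BMH2}$.

One auxiliary claim of~\cite{Rib}, which is not part of Theorem~\ref{thm:main}, fails as stated. It is that $\actop$ is an isomorphism from the $\hc{A2}$-healthy angelic designs to ordinary, non-reactive designs. The designs $\yes$ and $\lnot o\lor X\ne\emptyset$ are both $\hc{A}$-healthy and $\hc{A2}$-healthy, and $\actop$ maps both to $\yes$. Part~(c) is unaffected, because $\hc{RA1}$ excludes the empty set.

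\subsection{Future Work}

Hiding and parallel composition are left open in~\cite{Rib}, and we have not treated them. It may be easiest to define them on cores, where upward closure is the only healthiness condition to be checked.

\appendix
\section{Proofs}

\subsection{Healthiness Conditions}\label{app:nf}

\begin{proof}[Proof of Theorem~\ref{thm:nf}]
Let $M=\exists c\le b,\,Z\subseteq X\bullet P(o,s,c,Z)$. For a relation this is $\hc{H2}(P)$. For an angelic predicate it is the result of applying $\hc{H2}$ and $\hc{PBMH}$ in either order. For $i\in I$,
\[
M(\yes,i,b,X)\iff(i,b,X)\in\up|P|.
\]
We write $Y=X/s$. By~\eqref{eq:shift}, $Y/s^0=Y$, and $s^0\in Y$ if, and only if, $s\in X$.

\medskip\noindent\emph{Case $\RAD$.} By~\eqref{eq:shift}, $\hc{RA1}\circ\hc{RA2}(Q)=Q(o,s^0,b,Y)\land Y\ne\emptyset$ for every $Q$. Taking $Q=\hc{RA3}\circ\hc{CSPA1}(M)$ gives
\begin{equation}\label{eq:RAD}
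\RAD(P)=Y\ne\emptyset\land\Big(\lnot o\lor\big((b\land s\in X)\cond{s.\wait}M(o,s^0,b,Y)\big)\Big).
\end{equation}
If $\lnot o$, this is $Y\ne\emptyset$. If $o\land s.\wait$, it is $b\land s\in X$, which already implies $Y\ne\emptyset$. Otherwise $s^0\in I$, and it says that $(s^0,b,Y)\in W_\RAD\cap\up|P|$. These are the three cases of Definition~\ref{def:sem}.

\medskip\noindent\emph{Case $\CSP$.} Here $X=\{z\}$. We have $s.\tr\le z.\tr$ exactly when $Y\ne\emptyset$, and then $Y=\{y\}$ for the unique $y$ with $z=s\cdot y$. So $\hc{R}\circ\hc{CSP1}(M)$ is also given by the right side of~\eqref{eq:RAD}. The same three cases result, with $W_\CSP$ in place of $W_\RAD$.

\medskip\noindent\emph{Case $\AP$.} Since $\hc{PBMH}$ commutes with $\hc{H1}$, we have $\hc{A}\circ\hc{H1}\circ\hc{H2}(P)=\hc{A0}\circ\hc{H1}(M)$. This is true if $\lnot o$, and equals $M$ if $o$ and $X\ne\emptyset$. If $o$ and $X=\emptyset$, it is
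\[
M(\yes,s,b,\emptyset)\land\big(M(\yes,s,\no,\emptyset)\lor\lnot b\big),
\]
which is $M(\yes,s,\no,\emptyset)$ because $M$ is monotonic in $b$. Hence
\begin{equation}\label{eq:A}
\hc{A}\circ\hc{H1}\circ\hc{H2}(P)=\lnot o\lor M(\yes,s,\,b\land X\ne\emptyset,\,X).
\end{equation}
Applying $\hc{RA2}$ and then $\hc{RA3_{AP}}$ gives
\[
\AP(P)=\lnot o\lor\big((b\land s\in X)\cond{s.\wait}M(\yes,s^0,\,b\land Y\ne\emptyset,\,Y)\big).
\]
When $\lnot s.\wait$, the triple $(s^0,\,b\land Y\ne\emptyset,\,Y)$ always lies in $W_\AP$. So this is again Definition~\ref{def:sem}.
\end{proof}

\subsection{Sequential Composition}\label{app:seq}

\begin{proof}[Proof of Lemma~\ref{lem:seq}]
Let $P$ and $Q$ be processes of $\TT$, and let $R=P\seq Q$. By (P1), $R$ is monotonic in $b$ and $X$, so $K=W_\TT\cap|R|$ is an up-set. We check that $R=\sem{K}_\TT$ in each case of Definition~\ref{def:sem}, using~\eqref{eq:seq}.

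\medskip\noindent\emph{Case $\lnot o$.} In $\AP$, $R$ is true. In $\RAD$, it says that some $u\in Y_\no(b,X)\cup Y_\yes(b,X)$ extends the trace of $s$. For such a $u$, (P2) gives $X/u\ne\emptyset$, and so $X/s\ne\emptyset$. Conversely, if $X/s\ne\emptyset$, then $u=s$ lies in $Y_\no(b,X)$.

\medskip\noindent\emph{Case $o\land s.\wait$.} Here $R$ says that $s\in Y_\yes(b,X)$, that is, $b\land s\in X$.

\medskip\noindent\emph{Case $o\land\lnot s.\wait$.} By (P3) for $Q$, we have $Y_c(b,X)/s=Y_c(b,X/s)$. By (P3) for $P$, with $u=s^0$, it follows that
\[
R(\yes,s,b,X)=R(\yes,s^0,b,X/s).
\]
If $X/s\ne\emptyset$, this says that $(s^0,b,X/s)\in K$, as required. Suppose that $X/s=\emptyset$. In $\AP$, $Y_c(b,\emptyset)$ does not depend on $b$, by (P2), so $R$ says that $(s^0,\no,\emptyset)\in K$. In $\RAD$, (P2) gives $Y_c(b,\emptyset)=\emptyset$ and then shows that $R$ is false, as is $\sem{K}_\RAD$.
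\end{proof}

\begin{thebibliography}{99}
\bibitem{BvW} R.-J. Back and J. von Wright, \emph{Refinement Calculus: A Systematic Introduction}. Springer, 1998.
\bibitem{Rib} P. Ribeiro, \emph{Angelic Processes}. PhD thesis, University of York, 2014. arXiv:1505.04726.
\bibitem{HH} C. A. R. Hoare and J. He, \emph{Unifying Theories of Programming}. Prentice Hall, 1998.
\bibitem{RC15} P. Ribeiro and A. Cavalcanti, ``Angelicism in the theory of reactive processes,'' in \emph{Unifying Theories of Programming}, LNCS 8963. Springer, 2015, pp. 42--61.
\bibitem{RC19} P. Ribeiro and A. Cavalcanti, ``Angelic processes for CSP via the UTP,'' \emph{Theoretical Computer Science}, vol. 756, 2019. doi:10.1016/j.tcs.2018.10.008.
\bibitem{Rew} I. Rewitzky, ``Binary multirelations,'' in \emph{Theory and Applications of Relational Structures as Knowledge Instruments}, LNCS 2929. Springer, 2003.
\bibitem{CWD} A. Cavalcanti, J. Woodcock and S. Dunne, ``Angelic nondeterminism in the unifying theories of programming,'' \emph{Formal Aspects of Computing}, vol. 18, 2006.
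\bibitem{RC14} P. Ribeiro and A. Cavalcanti, ``UTP designs for binary multirelations,'' in \emph{ICTAC 2014}, LNCS 8687. Springer, 2014, pp. 388--405.
\bibitem{Mor} J. M. Morris, ``Augmenting types with unbounded demonic and angelic nondeterminacy,'' in \emph{Mathematics of Program Construction}, LNCS 3125. Springer, 2004.
\bibitem{TMBH} M. Tyrrell, J. M. Morris, A. Butterfield and A. Hughes, ``A lattice-theoretic model for an algebra of communicating sequential processes,'' in \emph{ICTAC 2006}, LNCS 4281. Springer, 2006.
\bibitem{FGS} H. Furusawa, W. Guttmann and G. Struth, ``Determinism of multirelations,'' arXiv:2305.11344, 2023.
\bibitem{CW} A. Cavalcanti and J. Woodcock, ``A tutorial introduction to CSP in Unifying Theories of Programming,'' in \emph{Refinement Techniques in Software Engineering}, LNCS 3167. Springer, 2006.
\bibitem{Fos} S. Foster, A. Cavalcanti, S. Canham, J. Woodcock and F. Zeyda, ``Unifying theories of reactive design contracts,'' \emph{Theoretical Computer Science}, vol. 802, 2020. arXiv:1712.10233.
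\bibitem{DP} B. A. Davey and H. A. Priestley, \emph{Introduction to Lattices and Order}, 2nd ed. Cambridge University Press, 2002.
\end{thebibliography}

\end{document}
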